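# A Short Proof of the Sparsity Threshold for Pairs of General Signal Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kuppinger, Durisi, and Bölcskei on uniqueness of sparse representations in the concatenation of two general dictionaries. The original proof establishes an uncertainty relation, separates three types of kernel vectors, and solves a constrained minimization problem. Ours expands a squared norm and applies the Cauchy–Schwarz inequality twice, once in reversed form. It gives exactly the same threshold for all values of the coherence parameters, together with a lower bound on singular values. We also give short proofs of the uncertainty relation and of the accompanying guarantees for basis pursuit and orthogonal matching pursuit.

## I. Introduction and Outline

A nonzero signal cannot be very sparse in two incoherent orthonormal bases (ONBs) at once. Donoho and Stark [2] proved this for the identity and Fourier bases, and Elad and Bruckstein [3] for any two ONBs. Kuppinger, Durisi, and Bölcskei [1] extended the principle to signal sets that may be redundant or incomplete. Their main consequence, [1, Thm. 2], is a sparsity threshold that exceeds the classical one by up to a factor of two. The purpose of this paper is to prove that theorem more simply.

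### A. Sparse Signal Recovery Methods

A *dictionary* is a matrix $\mathbf D\in\mathbb C^{M\times N}$ whose columns $\mathbf d_i$ have unit norm. Its *coherence* is $\max_{i\ne j}|\mathbf d_i^H\mathbf d_j|$. To recover a sparse vector $\mathbf x$ from $\mathbf y=\mathbf D\mathbf x$, one may solve

$$
(\mathrm{P0})\qquad \text{minimize }\|\mathbf x'\|_0\quad\text{subject to }\mathbf D\mathbf x'=\mathbf y .
$$

*Basis pursuit* (BP) minimizes $\|\mathbf x'\|_1$ instead. *Orthogonal matching pursuit* (OMP) repeatedly selects a column whose inner product with the residual has the largest modulus. After each selection it refits $\mathbf y$ by least squares on the selected columns, and it stops when the residual vanishes.

### B. Contributions

Our main contribution is the proof of Theorem 2 in Appendix B. It needs only the elementary inequality (2) below and rests on two observations.

1. The threshold is the value of an indefinite $2\times2$ quadratic form at an explicit vector. A reversed Cauchy–Schwarz inequality therefore replaces the minimization in [1]. All supports are treated at once, and the uncertainty relation is not used.
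2. The boundary regime of the threshold reduces to the other regime when one coherence bound is increased.

We also reprove the other deterministic recovery guarantees of [1]. In particular, a weighted sum of three scalar inequalities replaces the Neumann series and matrix inversions used there for BP and OMP.

The four numbered statements below are due to [1] and keep their original numbers, with (5) as a small addition. No proof relies on a cited result. The probabilistic guarantees in [1, Sec. III] are a separate topic and are not treated here.

### C. Notation

Vectors and matrices are set in boldface. We write $\|\mathbf v\|_0$ for the number of nonzero entries of $\mathbf v$, and $[u]^+=\max\{u,0\}$. For an index set $\mathcal S$, the symbols $\mathbf v_{\mathcal S}$ and $\mathbf D_{\mathcal S}$ denote the entries and the columns indexed by $\mathcal S$.

## II. Deterministic Sparsity Thresholds

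### A. A Brief Review of Relevant Previous Work

For a dictionary of coherence $d$, the condition $\|\mathbf x\|_0<(1+1/d)/2$ guarantees recovery by (P0), BP, and OMP [4]–[6]. For two ONBs, the (P0) threshold improves to $1/d$ [3]. The threshold of [1] contains both (P0) results.

The proofs of this threshold in [1, Apps. A, B] and in the conference version [7] follow the same plan:

1. Prove an uncertainty relation.
2. Treat separately the dependencies within the first signal set, within the second, and across both.
3. Combine the resulting bounds into an integer minimization problem and relax it.
4. Solve the relaxation using monotonicity, convexity, and a stationary point.

The uncertainty relation is developed further in [8], [9]. Li and Zhong [10] allow more than two sub-dictionaries and use Lagrange multipliers and Neumann series. For two sub-dictionaries, their (P0) threshold is the symmetric case $a=b$ of Theorem 2.

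Our ingredients have precedents. The one-dictionary form of (2) is used by Donoho, Elad, and Temlyakov [11]. Studer and Baraniuk [12] bound the restricted isometry constants of a concatenation in terms of its coherence parameters. The reversed Cauchy–Schwarz inequality is a case of Aczél's inequality [13]. Bounding a support size by comparing a quadratic form with a squared sum is in the spirit of Motzkin and Straus [14]. To our knowledge, the derivation of Theorem 2 from these ingredients is new.

### B. Sparsity Thresholds for the Concatenation of Two General Signal Sets

Fix $0\le a\le b\le d\le1$ with $d>0$. Throughout, $\mathbf D=[\mathbf A\ \ \mathbf B]$, and the coherences of $\mathbf A$, $\mathbf B$, and $\mathbf D$ are **at most** $a$, $b$, and $d$, respectively. This includes the setting of [1], where they equal $a$, $b$, and $d$.

Split $\mathbf v\in\mathbb C^N$ into the parts $\mathbf p$ and $\mathbf q$ belonging to $\mathbf A$ and $\mathbf B$, and set

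$$
\mathbf z=\begin{bmatrix}\|\mathbf p\|_1\\ \|\mathbf q\|_1\end{bmatrix},\qquad
\mathbf K=\begin{bmatrix}a&d\\ d&b\end{bmatrix},\qquad
E=(1+a)\|\mathbf p\|_2^2+(1+b)\|\mathbf q\|_2^2 . \tag{1}
$$

In the expansion $\|\mathbf D\mathbf v\|_2^2=\sum_{i,j}\bar v_iv_j\,\mathbf d_i^H\mathbf d_j$, the diagonal terms sum to $\|\mathbf p\|_2^2+\|\mathbf q\|_2^2$. The moduli of the other terms sum to at most

$$
a\big(\|\mathbf p\|_1^2-\|\mathbf p\|_2^2\big)+b\big(\|\mathbf q\|_1^2-\|\mathbf q\|_2^2\big)+2d\,\|\mathbf p\|_1\|\mathbf q\|_1 .
$$

Hence

$$
\|\mathbf D\mathbf v\|_2^2\ \ge\ E-\mathbf z^T\mathbf K\mathbf z . \tag{2}
$$

The uncertainty relation and the main theorem follow from (2) independently of each other.

**Lemma 1.** *Suppose that $\mathbf A\mathbf p=\mathbf B\mathbf q$, where $n_a=\|\mathbf p\|_0$ and $n_b=\|\mathbf q\|_0$ are not both zero. Then*

$$
d^2n_an_b\ \ge\ [1-a(n_a-1)]^+\,[1-b(n_b-1)]^+ . \tag{3}
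$$

*Proof:* See Appendix A.

**Theorem 2 (main theorem).** *Let $T=f(\hat x)+\hat x$, where $\hat x=\min\{x_b,x_s\}$ and*

$$
f(x)=\frac{(1+a)(1+b-bx)}{(d^2-ab)x+a(1+b)},\qquad x_b=\frac{1+b}{b+d^2},
$$

$$
x_s=\begin{cases}1/d,&\text{if }a=b=d,\\[1mm]
\dfrac{d\sqrt{(1+a)(1+b)}-a(1+b)}{d^2-ab},&\text{otherwise.}\end{cases}
$$

*Then $\mathbf x$ is the unique solution of* (P0) *for $\mathbf y=\mathbf D\mathbf x$ whenever*

$$
\|\mathbf x\|_0<T/2 . \tag{4}
$$

*Moreover, every $\mathbf v$ with $n=\|\mathbf v\|_0<T$ satisfies*

$$
\|\mathbf D\mathbf v\|_2^2\ \ge\ (1-n/T)\,\|\mathbf v\|_2^2 . \tag{5}
$$

*Proof:* See Appendix B.

The case of two ONBs shows the idea. There $a=b=0$ and $T=2/d$, and the two Cauchy–Schwarz steps read

$$
T\,\mathbf z^T\mathbf K\mathbf z=4\|\mathbf p\|_1\|\mathbf q\|_1\le\big(\|\mathbf p\|_1+\|\mathbf q\|_1\big)^2\le n\|\mathbf v\|_2^2 .
$$

Inserting this into (2) gives (5). The general proof is the same chain with $\mathbf p$ weighted by $\sqrt{1+a}$ and $\mathbf q$ by $\sqrt{1+b}$.

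We turn to BP and OMP. The next two results use only that both sub-dictionaries have coherence at most $b$, so $\mathbf A$ and $\mathbf B$ may be interchanged in them.

**Theorem 3.** *Let $\mathbf x$ have $n_a$ nonzero entries belonging to $\mathbf A$ and $n_b\ge n_a$ belonging to $\mathbf B$. If*

$$
2b(1+b)n_a+(1+b)(d+b)n_b+2(d^2-b^2)n_an_b<(1+b)^2, \tag{6}
$$

*then $\mathbf x$ is the unique solution of BP for $\mathbf y=\mathbf D\mathbf x$, and OMP returns $\mathbf x$.*

*Proof:* See Appendix C.

**Corollary 4.** *Let $\xi=2\sqrt{2d(b+d)}$ and, for $b<d$, let $\kappa=\dfrac{(1+b)(\xi-4b)}{4(d^2-b^2)}$. If*

$$
\|\mathbf x\|_0<\begin{cases}\dfrac{(1+b)(\xi-d-3b)}{2(d^2-b^2)},&\text{if }b<d\text{ and }\kappa>1,\\[3mm]
\dfrac{1+2d^2+3b-d(1+b)}{2(d^2+b)},&\text{otherwise,}\end{cases} \tag{7}
$$

*then $\mathbf x$ is the unique solution of* (P0) *for $\mathbf y=\mathbf D\mathbf x$, and both BP and OMP return it.*

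*Proof:* See Appendix D.

## III. Conclusion

The (P0) threshold of [1] follows from one expansion of $\|\mathbf D\mathbf v\|_2^2$ and two Cauchy–Schwarz inequalities. The same argument shows that any $n<T$ columns of $\mathbf D$ form a matrix with smallest singular value at least $\sqrt{1-n/T}$.

## Appendix A: Proof of Lemma 1

This is a variant of the $\ell_2$ argument in [7]. Put $\mu=1-a(n_a-1)$ and $\nu=1-b(n_b-1)$. Apply (2) to the kernel vector with parts $\mathbf p$ and $-\mathbf q$. Since $\|\mathbf p\|_1\le\sqrt{n_a}\|\mathbf p\|_2$ and $\|\mathbf q\|_1\le\sqrt{n_b}\|\mathbf q\|_2$, we obtain

$$
0\ \ge\ \mu\|\mathbf p\|_2^2+\nu\|\mathbf q\|_2^2-2d\sqrt{n_an_b}\,\|\mathbf p\|_2\|\mathbf q\|_2 .
$$

If (3) failed, we would have $\mu,\nu>0$ and $\mu\nu>d^2n_an_b$. The right-hand side would then be a positive definite form in $(\|\mathbf p\|_2,\|\mathbf q\|_2)$, forcing both vectors to vanish. ∎

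## Appendix B: Proof of Theorem 2

*Step 1: We may assume that $\hat x=x_s$.* Suppose that $x_b<x_s$. Substitution gives $f(x_b)=1$ for every $a$, so $T=1+x_b$ does not depend on $a$. Since $a$ is only an upper bound, we may raise it to any value up to $b$. Some such value gives $x_s=x_b$, and hence the same $T$:

- If $b=d$, take $a=d$, so that $x_s=x_b=1/d$.
- If $b<d$, then $x_s$ is continuous in $a$ and equals $(1+b)/(b+d)\le x_b$ at $a=b$, so the intermediate value theorem applies.

*Step 2: $T$ is a value of the form $\mathbf K$.* Put $s=\sqrt{1+a}$ and $t=\sqrt{1+b}$. In both cases of its definition, $x_s$ satisfies

$$
(d^2-ab)x_s+at^2=dst .
$$

The left-hand side is the denominator of $f(x_s)$, so $f(x_s)=s(t^2-bx_s)/(dt)$. Therefore

$$
\mathbf w=\frac1{dt}\begin{bmatrix}t^2-bx_s\\ d\,x_s\end{bmatrix}
\qquad\text{satisfies}\qquad
\mathbf K\mathbf w=\begin{bmatrix}s\\ t\end{bmatrix},\qquad
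\mathbf w^T\mathbf K\mathbf w=f(x_s)+x_s=T .
$$

*Step 3: Cauchy–Schwarz twice.* Let $n=\|\mathbf v\|_0<T$, and take $\mathbf z$ and $E$ from (1). Since $\det\mathbf K=ab-d^2\le0$,

$$
(\mathbf w^T\mathbf K\mathbf w)(\mathbf z^T\mathbf K\mathbf z)-(\mathbf w^T\mathbf K\mathbf z)^2=\det\mathbf K\cdot\big(\det[\mathbf w\ \ \mathbf z]\big)^2\le0 .
$$

Combine this with the ordinary Cauchy–Schwarz inequality for the $n$ nonzero entries of $(s\mathbf p,t\mathbf q)$:

$$
T\,\mathbf z^T\mathbf K\mathbf z\ \le\ \big(s\|\mathbf p\|_1+t\|\mathbf q\|_1\big)^2\ \le\ nE .
$$

By (2), $\|\mathbf D\mathbf v\|_2^2\ge(1-n/T)E$. Since $E\ge\|\mathbf v\|_2^2$, this proves (5).

Finally, suppose that $\mathbf D\mathbf x'=\mathbf D\mathbf x$ and $\|\mathbf x'\|_0\le\|\mathbf x\|_0<T/2$. Then $\mathbf x-\mathbf x'$ is a kernel vector with fewer than $T$ nonzero entries, and (5) forces it to be zero. ∎

## Appendix C: Proof of Theorem 3

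Let $\mathcal S$ be the support of $\mathbf x$, and put $\beta=1+b$. Both assertions follow from the implication

$$
\mathbf v\neq\mathbf 0,\quad \mathbf D_{\mathcal S}^H\mathbf D\mathbf v=\mathbf 0\qquad\Longrightarrow\qquad\|\mathbf v_{\mathcal S}\|_1<\|\mathbf v_{\mathcal S^c}\|_1 . \tag{8}
$$

*Proof of (8).* Put $P=\|\mathbf p\|_1$ and $Q=\|\mathbf q\|_1$, and let $P_{\mathcal S}$ and $Q_{\mathcal S}$ be the contributions of $\mathcal S$ to these sums. We start from the entrywise estimate used in [1], [7]. For $i\in\mathcal S$ belonging to $\mathbf A$, the equation $\mathbf d_i^H\mathbf D\mathbf v=0$ gives $|v_i|\le b(P-|v_i|)+dQ$. The same holds for $\mathbf B$ with $P$ and $Q$ interchanged. Summing over $i$ gives the first two of the inequalities

$$
\beta P_{\mathcal S}\le n_a(bP+dQ),\qquad \beta Q_{\mathcal S}\le n_b(dP+bQ),\qquad \beta Q_{\mathcal S}\le\beta Q,
$$

and the third is trivial. Add them with weights $1$, $\theta$, and $1-\theta$, where

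$$
\theta=\frac{\beta+(d-b)n_a}{\beta+(d-b)n_b}\in(0,1].
$$

This choice makes the coefficient $dn_a+\theta bn_b+(1-\theta)\beta$ of $Q$ equal to the coefficient $bn_a+\theta dn_b$ of $P$. Thus

$$
\beta\|\mathbf v_{\mathcal S}\|_1\le(bn_a+\theta dn_b)\,\|\mathbf v\|_1 .
$$

After the denominator of $\theta$ is cleared, the inequality $2(bn_a+\theta dn_b)<\beta$ is exactly (6). Hence $\|\mathbf v_{\mathcal S}\|_1<\|\mathbf v\|_1/2$, which is (8).

The two remaining deductions are the standard ones from [3], [5], [6].

*BP.* For a nonzero kernel vector $\mathbf v$, (8) gives

$$
\|\mathbf x+\mathbf v\|_1\ge\|\mathbf x\|_1-\|\mathbf v_{\mathcal S}\|_1+\|\mathbf v_{\mathcal S^c}\|_1>\|\mathbf x\|_1 .
$$

*OMP.* By (8), the columns of $\mathbf D_{\mathcal S}$ are linearly independent. For $j\notin\mathcal S$, let $\mathbf D_{\mathcal S}\mathbf h$ be the orthogonal projection of $\mathbf d_j$ onto their span. Applying (8) to the coefficient vector of $\mathbf D_{\mathcal S}\mathbf h-\mathbf d_j$ gives $\|\mathbf h\|_1<1$. Every nonzero $\mathbf r$ in the span therefore satisfies

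$$
|\mathbf d_j^H\mathbf r|=|\mathbf h^H\mathbf D_{\mathcal S}^H\mathbf r|<\|\mathbf D_{\mathcal S}^H\mathbf r\|_\infty .
$$

By induction, the residual stays in the span and OMP selects only indices in $\mathcal S$. No index is repeated, because the residual is orthogonal to the selected columns. The residual thus vanishes within $|\mathcal S|$ steps, and linear independence shows that the output is $\mathbf x$. ∎

## Appendix D: Proof of Corollary 4

The case $\mathbf x=\mathbf 0$ is trivial, so assume $n_a\le n_b$ and $n_b\ge1$. Put $n=n_a+n_b$ and $\beta=1+b$. We show that (7) implies (6).

If $b=d$, both conditions read $n<(1+1/d)/2$. If $b<d$, set

$$
\delta=2(d^2-b^2),\qquad c=\beta\xi/2,\qquad X=\delta n_a+\beta(d+b),\qquad Y=\delta n_b+2b\beta .
$$

Then $\delta n=X+Y-\beta(d+3b)$, and (6) is equivalent to $XY<c^2$. Suppose instead that $XY\ge c^2$. Then $X+Y\ge2c$, so $n$ is at least the first bound in (7).

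The condition $\kappa\le1$ is equivalent to $c\le Y_1$, where $Y_1=\delta+2b\beta=2(b+d^2)$. In that case $Y\ge Y_1\ge c$, so $X+Y\ge Y+c^2/Y\ge Y_1+c^2/Y_1$. This gives

$$
n\ \ge\ 1+\frac{c^2/Y_1-\beta(d+b)}{\delta}=1+\frac{\beta(1-d)}{2(b+d^2)},
$$

which is the second bound in (7). In either case (7) is contradicted, so (6) holds and Theorem 3 applies.

Any $\mathbf x'$ with $\mathbf D\mathbf x'=\mathbf D\mathbf x$ and $\|\mathbf x'\|_0\le\|\mathbf x\|_0$ also satisfies (7). It is then the unique solution of the same BP problem, so $\mathbf x'=\mathbf x$. ∎
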